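# On first-order logic over finite graphs of large girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which sentences have finite models of arbitrarily large girth. We show that this is decidable for first-order logic over unary and binary predicates, with no bound on the degrees, even when local and global Presburger quantifiers are added. For each fixed girth the corresponding problem is undecidable. We also prove that a forest is pseudofinite if and only if it obeys a discharging principle and a modular handshake principle. Hence the theory of pseudofinite forests is decidable and has an explicit axiomatisation.

## 1. Introduction

Call a sentence *satisfiable at large girth* if, for every $g$, it has a finite model with no cycle of length less than $g$. The sentence "every vertex has degree 3" is an example, although no finite forest satisfies it. The sentence "one vertex has degree 3 and all others have degree 4" holds in an infinite tree, but has no finite model. So the classical decidability results for finite and infinite trees [Rab69] do not tell us which sentences are satisfiable at large girth.

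The question has a model-theoretic counterpart. A structure is *pseudofinite* if every first-order sentence true in it has a finite model. By taking an ultraproduct, a first-order sentence is satisfiable at large girth exactly when it holds in some pseudofinite forest.

We show that satisfiability at large girth is decidable (Theorem 4.11). This remains true with quantifiers that place Presburger constraints on the neighbourhood of an element or on the whole structure. We also determine which forests are pseudofinite: the only obstructions are two forms of double counting (Theorem 5.3). These results do for forests what Ax's theorem [Ax68] does for fields. To our knowledge both questions were open.

The difficulty lies in vertices of unbounded degree. A sentence can require that such a vertex is unique and that many edges end in it. In a model of large girth each of these edges starts its own tree. The trees disturb the counting constraints, and restoring the constraints may need still more edges at the same vertex. Our algorithm decides whether this process can be made to stop. An inner loop removes the edge labels from which no deep tree can be grown, and an outer loop collects the pieces whose use can be compensated.

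**Other related work.** Pseudofiniteness was known for particular families of forests. García and Robles [GR23] proved it for the regular trees and the everywhere infinite forest, and gave the parity example above. Markhabatov [Mar22] proved it for trees of finite diameter; see also [Zhu26].

For bounded degree, Bowen [Bow03] and Elek [Ele10] approximated invariant measures on trees by finite graphs. Kerr and Nowak [KN12] and Rainone [Rai14] studied finite approximations of free group actions, and Rainone's coboundary condition is an analogue of our discharging principle. These approximations need not preserve exact counts, as first-order sentences require. Nešetřil and Ossona de Mendez [NO19] treated first-order limits of unary functions, with the finite model property as a hypothesis.

Presburger quantifiers have been studied in two-variable logics [BOPT21, LT24, BLT25, BLPT26]. We compare the methods in Section 4.5. Our inner loop is a type elimination in the sense of Pratt [Pra79], applied to edges as by Lu and Tan [LT24]. We remove short cycles by edge switching, which goes back to Erdős and Sachs [ES63].

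**Organisation.** Section 2 collects facts on linear constraints. Section 3 defines the logic and reduces it to a normal form. The decision procedure is in Section 4, and pseudofinite forests are characterised in Section 5. Section 6 concludes.

## 2. Linear constraints

We write $\mathbf 1_e$ for the unit vector with index $e$. To *truncate* a vector at $k$ is to replace every larger entry, finite or not, by $k$. The *linear set* with base $b\in\mathbb N^n$ and finite set of periods $P\subseteq\mathbb N^n$ consists of the vectors $b+\sum_{p\in P}x_pp$ with $x_p\in\mathbb N$. The *Parikh image* of a language is the set of vectors of letter counts of its words.

**Theorem 2.1.**

1. [GS66] Every Presburger-definable subset of $\mathbb N^n$ is effectively a finite union of linear sets.
2. [VSS05] From a context-free grammar one can compute in polynomial time an existential Presburger formula that defines its Parikh image.
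3. [Pap81] Satisfiability of existential Presburger formulas is in NP.

We also need two standard duality statements.

**Lemma 2.2.** *Let $v_1,\dots,v_n$ be elements of a finitely generated abelian group $\Gamma$.*

1. *Call an index $i$ unused if $x_i=0$ in every solution $x\in\mathbb N^n$ of $\sum_jx_jv_j=0$. There is a homomorphism $w:\Gamma\to\mathbb Z$ with $w(v_i)\ge0$ for all $i$, and $w(v_i)\ge1$ for all unused $i$.*
2. *If $\sigma\in\Gamma$ is not in the subgroup generated by the $v_i$, then for some $m\ge2$ there is a homomorphism $\Gamma\to\mathbb Z_m$ that vanishes on all $v_i$ but not on $\sigma$.*

*Proof.* A non-negative rational relation in $\Gamma\otimes\mathbb Q$ becomes a relation in $\Gamma$ after multiplication by a positive integer. So if $i$ is unused, $-v_i$ lies outside the rational cone generated by $v_1,\dots,v_n$. Farkas' lemma gives a rational functional that is non-negative on this cone and positive on $v_i$. Adding these functionals and clearing denominators proves (1).

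For (2), write the quotient by the subgroup as a direct sum of cyclic groups, and project to a summand in which $\sigma$ is non-zero. If that summand is $\mathbb Z$, reduce modulo a large $m$. ∎

## 3. First-order logic with Presburger quantifiers (FOP)

Vocabularies are finite and consist of unary and binary predicates. Equality is allowed. Two distinct elements are *adjacent* if some binary predicate relates them in some direction. Distance, girth and the word *forest* refer to this graph. Forests have infinite girth. *Definable* means first-order definable with parameters.

**Presburger quantifiers.** The logic FOP extends first-order logic by two rules, in which $P$ is a Presburger formula with $n$ free variables.

- *Local.* If $\varphi_1,\dots,\varphi_n$ are formulas with free variables among $x,y$, then $P(\#^x_y\varphi_1,\dots,\#^x_y\varphi_n)$ is a formula with free variable $x$. Here $\#^x_y\varphi_i$ is the number of $y$ adjacent to $x$ that satisfy $\varphi_i$.
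- *Global.* If $\varphi_1,\dots,\varphi_n$ have no free variable other than $y$, then $P(\#_y\varphi_1,\dots,\#_y\varphi_n)$ is a sentence. Here $\#_y\varphi_i$ is the number of all $y$ that satisfy $\varphi_i$.

The number of variables is not restricted. Presburger quantifiers are evaluated only in finite structures.

**Remark 3.1.** For fixed $g$, it is undecidable whether a first-order sentence has a finite model of girth at least $g$. Indeed, finite satisfiability over graphs is undecidable [Tra50], and a graph can be interpreted in the graph obtained by marking its vertices and replacing its edges by paths of length $g$.

**Remark 3.2.** Consider the following first-order property of oriented graphs. There is a unique *hub*, which has no outgoing edge. Every other vertex has in-degree 1 and is a *fork* or a *relay*. A fork has two outgoing edges, neither to the hub. A relay has one outgoing edge, to the hub. There is at least one fork.

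This property holds in an infinite forest and in arbitrarily large finite graphs. In a finite model, counting edges shows that there are as many relays as forks. So either some fork points to two relays, or every fork points to one relay and one fork. In both cases the girth is at most 5.

If a relay may instead point to another relay, every girth is possible: take a long cycle of forks and join each fork to the hub by a long path of relays.

**Degree systems.** Our normal form is combinatorial. *Multigraphs* may have loops and parallel edges, which count as cycles of length 1 and 2. Each edge is a pair of *half-edges*.

**Definition 3.3.** A *degree system* $\mathcal S$ consists of:

- a non-empty finite set $E$ of *labels*, with an involution $e\mapsto\bar e$ that may have fixed points;
- a finite set $A$ of *types*;
- for each $\alpha\in A$, a base $b_\alpha\in\mathbb N^E$, a finite set of periods $P_\alpha\subseteq\mathbb N^E\setminus\{0\}$ and a weight $c_\alpha\in\mathbb Z^d$;
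- a target $t\in\mathbb Z^d$.

A *realisation* of $\mathcal S$ is a finite multigraph with typed vertices and labelled half-edges such that the following hold.

- The two halves of each edge have labels $e$ and $\bar e$ for some $e$.
- The half-edges at a vertex of type $\alpha$ are partitioned into *blocks*. There is one *base block*, possibly empty, whose vector of label counts is $b_\alpha$. There are any number of *period blocks*, each with its vector of label counts in $P_\alpha$.
- The weights of the vertices sum to $t$.

We call $\mathcal S$ a *threshold system* if $t=(1,\dots,1)$ and there is $k\ge1$ such that, for all $\alpha$,
$$b_\alpha\in\{0,\dots,k\}^E,\qquad P_\alpha=\{\mathbf 1_e: b_\alpha(e)=k\},\qquad c_\alpha\in\{0,1\}^d.$$
A possibly infinite structure *carries* such a system if types and labels can be assigned definably to its elements and ordered adjacent pairs so that:

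- the pairs $(v,u)$ and $(u,v)$ have labels $e$ and $\bar e$;
- for $v$ of type $\alpha$, the label counts of the pairs $(v,u)$, truncated at $k$, equal $b_\alpha$;
- for each $i\le d$, exactly one element has a type $\alpha$ with $c_\alpha(i)=1$.

**Lemma 3.4.** *From an FOP sentence $\varphi$ one can compute a number $g_0$ and finitely many degree systems with the following properties.*

1. *For $g\ge g_0$, the sentence $\varphi$ has a finite model of girth at least $g$ if and only if one of the systems has a realisation of girth at least $g$.*
2. *If $\varphi$ is first-order, then the systems are threshold systems, and every forest that satisfies $\varphi$ carries one of them.*

*Proof.* There are three steps.

*Step 1: naming the Presburger quantifiers.* We work from the innermost quantifier outwards.

For a local quantifier, take fresh binary predicates $R_i$, and add conjuncts stating that $R_i(x,y)$ holds exactly when $x,y$ are adjacent in the original vocabulary and satisfy $\varphi_i$. Replace the quantifier by a fresh atom $Q(x)$. Record the *local side condition* that $Q(x)$ holds exactly when the $R_i$-out-degrees of $x$ satisfy $P$.

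For a global quantifier, name each $\varphi_i$ by a fresh unary predicate $U_i$ in the same way. Then split into two cases, replacing the quantifier by true or by false. Record the corresponding *global side condition* on the numbers $|U_i|$.

Adjacency is unchanged. We obtain finitely many first-order sentences with side conditions, and treat each separately.

*Step 2: localisation.* A formula is *$r$-local* if its truth at an element depends only on the ball of radius $r$ around that element. A *marker* is a fresh unary predicate that must hold of exactly one element. We rewrite the sentence as a finite disjunction of statements
$$\text{“the markers can be placed so that }\forall y\,\theta(y)\text{”},\tag{3.1}$$
with $\theta$ local. This is the normal form of Schwentick and Barthelmann [SB99]. We include a derivation.

By Gaifman's theorem [Gai82], the sentence is effectively equivalent, on all structures, to a Boolean combination of sentences $\beta$ of the following form. For a $\rho$-local formula $\psi$, call a set of $\psi$-elements *scattered* if their pairwise distances exceed $2\rho$. Then $\beta$ says that there is a scattered set of size $s$. Conjunctions can be handled with disjoint sets of markers, so it suffices to express $\beta$ and $\neg\beta$.

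For $\beta$, mark the $s$ elements. For $\neg\beta$, link two $\psi$-elements if their distance is at most $2\rho$, and let $C(x)$ be the set of $\psi$-elements reachable from $x$ by at most $2s$ links. Then $\neg\beta$ holds if and only if there are fewer than $s$ $\psi$-elements $x_i$, and numbers $s_i$ with $\sum s_i<s$, such that:

- the sets $C(x_i)$ cover the $\psi$-elements;
- no $C(x_i)$ has a scattered subset of size greater than $s_i$.

These conditions clearly imply $\neg\beta$. Conversely, if $\beta$ fails, the graph of links has fewer than $s$ components and no shortest path with $2s-1$ vertices. So each component is a set $C(x)$. Scattered subsets of different components have a scattered union, which gives $\sum s_i<s$. Once the $x_i$ are marked, both conditions are local.

*Step 3: labels.* Fix one disjunct (3.1), with at least one marker. Let $\theta$ be $r$-local of quantifier rank at most $q$, where $r,q\ge1$.

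For adjacent $u,v$, let $\tau_0(u,v)$ be the atomic type of the pair, including the atomic types of $u$ and $v$. Let $\tau_{j+1}(u,v)$ consist of $\tau_0(u,v)$ and the multiset
$$\{\tau_j(v,v') : v'\text{ adjacent to }v,\ v'\ne u\},$$
with multiplicities truncated at $q$. Each $\tau_j$ is definable and has a computable finite set of possible values.

If the girth is at least $g_0=2r+2$, the ball of radius $r$ around any $v$ is a tree. The truth of $\theta(v)$ is then determined by the atomic type of $v$ and the multiset of the $\tau_{r-1}(v,u)$, truncated at $q$. This follows by induction on the height, using the $q$-round Ehrenfeucht–Fraïssé game. Whenever Spoiler enters a new subtree of the root, Duplicator enters a new subtree with the same value, and at most $q$ subtrees are entered.

The label of $(v,u)$ lists the *outgoing* values $\tau_j(v,u)$ and the *incoming* values $\tau_j(u,v)$ for $j<r$. Let $E$ be the set of all formal lists of this shape whose two $\tau_0$-entries are converse to each other. (We may assume that there is a binary predicate, so $E\neq\emptyset$.) The involution swaps outgoing and incoming entries.

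For an atomic type $\pi$ of an element, call $z\in\mathbb N^E$ *admissible* if the following hold.

- (a) Every label that occurs in $z$ gives its source the atomic type $\pi$.
- (b) For every label $e$ that occurs in $z$, the incoming entries of $e$ arise, by the recursion above, from the outgoing entries of the labels in $z-\mathbf 1_e$.
- (c) The tree described by $\pi$ and the outgoing $\tau_{r-1}$-entries of $z$ satisfies $\theta$ at its root.
- (d) The local side conditions hold.

Conditions (a)–(c) are decidable and depend only on the truncation of $z$ at $k=q+1$. Condition (d) is Presburger-definable. So the admissible vectors form a computable finite union of linear sets. We introduce one type for each $\pi$ and each of these linear sets.

If $\varphi$ is first-order, we take one linear set for each admissible truncated vector, and let $c_\alpha$ indicate the markers in $\pi$. This is a threshold system.

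In general, the marker conditions and the global side conditions form a Presburger condition on the numbers of elements of each atomic type. We build one system for each of its linear components. The target $t$ is the base of the component, and $c_\alpha=\mathbf 1_\pi$. For each period $p$ of the component, we add a dummy type with base $0$, no periods and weight $-p$.

A finite model of girth at least $g_0$, with its true labels and suitable isolated dummy vertices, is a realisation. In the first-order case the same labelling shows that a forest model carries the system.

Conversely, take a realisation of girth at least $g_0$ and delete its dummy vertices. It is a simple graph, so the atomic types and the $\tau_0$-entries define a structure on it. By (a), (b) and induction on $j$, all labels are the true ones. By (c), (d) and the weights, the structure satisfies (3.1) and the side conditions, and hence $\varphi$. ∎

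## 4. Satisfiability at large girth

Section 4.1 describes the pieces from which realisations are built. Section 4.2 characterises the systems with realisations of arbitrarily large girth. The algorithm and its analysis follow in Sections 4.3 and 4.4, and Section 4.5 compares it with earlier methods. We fix a degree system $\mathcal S$ and put $h=|E|$.

### 4.1. Terminology

The *kind* of a base block is the type $\alpha$ of its vertex. The kind of a period block with vector $p$ at such a vertex is $(\alpha,p)$. Let $K$ be the set of kinds. Put
$$\Gamma_E=\mathbb Z^E/\langle \mathbf 1_e+\mathbf 1_{\bar e}:e\in E\rangle,\qquad \Gamma=\Gamma_E\oplus\mathbb Z^d,\qquad t^*=(0,t).$$
A block of kind $\alpha$ has *value* $(b_\alpha,c_\alpha)\in\Gamma$, and a block of kind $(\alpha,p)$ has value $(p,0)$. The value of any object made of blocks is the sum of their values.

A *fragment* is defined like a realisation, except that half-edges may be left unpaired, or *open*, and there is no condition on the weights. A multiset of half-edges is zero in $\Gamma_E$ exactly when $e$ and $\bar e$ occur equally often for $e\ne\bar e$, and $e$ occurs an even number of times for $e=\bar e$. Hence *the open half-edges of a fragment can be paired to give a realisation if and only if its value is $t^*$.*

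A *branch for $\alpha$* is a period block of some kind $(\alpha,p)$, called its *root*, with disjoint tree-shaped fragments attached to some of its half-edges, each by one edge. A branch can be *grafted* onto any vertex of type $\alpha$, by adding its root to the blocks of that vertex.

For $J\subseteq K$, a *$J$-star* is a single vertex whose blocks all have kinds in $J$. A *$J$-continuation of depth $i\ge1$* of an open half-edge is a tree of $J$-stars attached to it. Its stars lie on levels $1,\dots,i$, and only those on level $i$ may have open half-edges. The tree may end before level $i$.

**Definition 4.1.** Let $S_0=E$. Let $S_{i+1}$ be the set of labels $e$ such that some $J$-star has a half-edge labelled $\bar e$ and all its other half-edges have labels in $S_i$. The sets $S_i$ decrease, so $S_h=S_{h+1}$. We write $\mathrm{Safe}(J)=S_h$.

The map $\mathrm{Safe}$ is monotone. Intuitively, a label is safe if an arbitrarily deep tree can be grown from it using only kinds in $J$.

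**Lemma 4.2.** *If a half-edge labelled $e$ has a $J$-continuation of depth $h$, then $e\in\mathrm{Safe}(J)$. If $e\in\mathrm{Safe}(J)$, then the half-edge has $J$-continuations of every depth whose open labels lie in $\mathrm{Safe}(J)$.*

*Proof.* By induction on $i$, a continuation of depth $i$ shows that $e\in S_i$. For the second claim, use $S_h=S_{h+1}$ to attach stars one level at a time. ∎

### 4.2. The characterisation of realisability at large girth

A *pair* is a tuple $(B,I)$ with $B\subseteq A$ and $I\subseteq K$, such that $(\alpha,p)\in I$ implies $\alpha\in I$. Intuitively, $B$ lists the types that occur in a realisation, and $I$ lists the kinds that occur far from a few exceptional vertices.

**Definition 4.3.** Fix a pair $(B,I)$ and let $J\subseteq I$. A *$J$-packet* is a finite multiset of total value $0$ that consists of:

- single blocks with kinds in $I$, called *loose* blocks;
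- branches for types in $B$ whose open labels lie in $\mathrm{Safe}(J)$.

Let $\mathrm{Next}(J)$ be the set of kinds that occur as loose blocks in $J$-packets. The map $\mathrm{Next}$ is monotone, so the sets $J_0=\emptyset$ and $J_{i+1}=\mathrm{Next}(J_i)$ increase. The kinds in their union are *available*.

The blocks inside a branch may have any kind. A loose block can be used without changing the total value, provided that the rest of its packet is added too. The stages $J_i$ ensure that the branches added in this way can be deepened using kinds that became available earlier.

**Definition 4.4.** A pair $(B,I)$ is *good* if both conditions hold.

- (G1) Every kind in $I$ is available.
- (G2) Some acyclic fragment of value $t^*$ contains a vertex of every type in $B$ and has all its open labels in $\mathrm{Safe}(I)$.

We also need an intermediate notion, which asks for acyclicity only near a bounded set of vertices. It will be used again in Section 5.

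**Definition 4.5.** A pair $(B,I)$ is *persistent* if there are $s$ and $r_0$ with the following property. For all $r\ge r_0$ and all $N$, there are a realisation $G$ and a set $X$ of at most $s$ vertices such that:

- (P1) the set of types in $G$ is $B$;
- (P2) the vertices within distance $r$ of $X$ induce a forest, with exactly one vertex of $X$ in each component;
- (P3) every block at distance greater than $r_0$ from $X$ has its kind in $I$;
- (P4) each kind in $I$ has at least $N$ blocks at distance greater than $r$ from $X$.

The distance to the empty set is infinite.

**Lemma 4.6.** *If $\mathcal S$ has realisations of arbitrarily large girth, then it has a persistent pair.*

*Proof.* Let $G_n$ be a realisation of girth at least $n$. Fix a non-principal ultrafilter on $\mathbb N$, and write "for most $n$" to mean for all $n$ in some member of it. Let $B$ be the set of types of $G_n$ for most $n$.

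Call a kind *confined* if there are $s$ and $r$ such that, for most $n$, all its blocks in $G_n$ lie within distance $r$ of some set of at most $s$ vertices. Let $I$ be the set of the other kinds. If $\alpha$ is confined, so is $(\alpha,p)$. Thus $(B,I)$ is a pair.

As $K$ is finite, there are $s$, $r_0$ and sets $X_n$ of at most $s$ vertices that satisfy (P3) for most $n$. Choose them with $s$ minimal, and let $r$ and $N$ be given.

For most $n$, the vertices of $X_n$ are pairwise more than $2r+1$ apart. Otherwise we could drop one of them and add $2r+1$ to $r_0$, against minimality. For most $n$ the girth also exceeds $2r+1$. Together these give (P2).

If (P4) failed for a kind $\kappa\in I$ for most $n$, then adding fewer than $N$ vertices to $X_n$ would show that $\kappa$ is confined. So all four conditions hold for most $n$. ∎

The next lemma is the main step. If some kind in $I$ were unavailable, duality would give a weighting that bounds how often it occurs far from $X$.

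**Lemma 4.7.** *Every persistent pair is good.*

*Proof.* Let $(B,I)$ be persistent, with constants $s$ and $r_0$. The *depth* of a vertex or block is its distance from $X$.

**(G2)** Take $G$ and $X$ for $r=r_0+h$. Cut every edge whose two ends have depth at least $r$, leaving two open half-edges. The remaining edges lie in the forest of (P2). So we get an acyclic fragment of value $t^*$ that contains every type in $B$.

Consider an open half-edge, and let $v$ be the vertex to which it led. Unfold $G$ from $v$ for $h$ levels. This meets only vertices of depth at least $r-(h-1)>r_0$. By (P3) the unfolding is an $I$-continuation of depth $h$. By Lemma 4.2, the label lies in $\mathrm{Safe}(I)$.

**(G1)** Let $J$ be the set of available kinds, so that $\mathrm{Next}(J)=J$. Suppose that $J\ne I$.

*The weighting.* Let $D\ge2$ be at least twice the number of half-edges in any block, and put $M=2D^{r_0+1}$. Let $\mathcal B$ be the set of branches for types in $B$ that have all open labels in $\mathrm{Safe}(J)$ and at most $M$ blocks of kinds outside $I$.

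For a branch in $\mathcal B$ there are finitely many possible counts of the kinds outside $I$. For each possibility, by Dickson's lemma, the count vectors of the kinds in $I$ have finitely many minimal elements. So there is a finite $\mathcal B_0\subseteq\mathcal B$ such that every branch in $\mathcal B$ has the block counts of some member of $\mathcal B_0$, plus further blocks with kinds in $I$.

Apply Lemma 2.2(1) to the values of the kinds in $I$ and of the branches in $\mathcal B_0$. A non-negative relation among them is a $J$-packet, so the kinds in $I\setminus J$ are unused. We get a homomorphism $w:\Gamma\to\mathbb Z$, which we apply to objects through their values, such that
$$w\ge0\ \text{ on } I,\qquad w\ge1\ \text{ on } I\setminus J,\qquad w\ge0\ \text{ on }\mathcal B.\tag{4.1}$$

Let $W$ be the maximum of $|w|$ on $K$. Put
$$L=MW+1,\qquad r=r_0+Lh,$$
and choose $N>w(t^*)+sMW$. Take $G$ and $X$ for these $r$ and $N$. Let $T$ be the forest of (P2), rooted at $X$.

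*Limbs.* The *stem* of a vertex of $T$ consists of its base block together with the block that contains the half-edge to its parent, if it has a parent. So a stem has one or two blocks. The other blocks of the vertex are period blocks, and we call them *spare*.

A *limb* starts either with the base block of a vertex of $X$, or with a spare block of depth at most $r_0$. It is then closed under this rule: if a half-edge of one of its blocks leads to a child $v$ in $T$, then the limb contains the stem of $v$. Limbs have three properties.

- They are pairwise disjoint, because the edge to a child belongs to just one block of the parent.
- They cover all blocks of depth at most $r_0$, by induction on the depth. So by (P3), every block outside the limbs has its kind in $I$.
- Each limb has at most $1+2(D+\dots+D^{r_0})\le M$ blocks of depth at most $r_0$. So it has at most $M$ blocks of kinds outside $I$, and its weight is at least $-MW$.

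We claim that a limb $\Lambda$ that starts with a spare block has $w(\Lambda)\ge0$. Divide the depths $r_0+1,\dots,r$ into $L$ *bands* of $h$ consecutive depths. There are two cases.

*Case 1: in every band, $\Lambda$ has a block with kind in $I\setminus J$.* By (4.1), $w(\Lambda)\ge L-MW>0$.

*Case 2: in some band $\ell+1,\dots,\ell+h$, all blocks of $\Lambda$ have kinds in $J$.* The part of $\Lambda$ of depth at most $\ell$ is a branch, and by (P1) it is a branch for a type in $B$. The stems of $\Lambda$ in the band give a $J$-continuation of depth $h$ for each of its open half-edges. By Lemma 4.2, the branch belongs to $\mathcal B$. The other blocks of $\Lambda$ have kinds in $I$. So $w(\Lambda)\ge0$ by (4.1).

*Summation.* At most $s$ limbs start with a base block. The other limbs, and all blocks outside the limbs, have non-negative weight. By (P4), at least $N$ blocks outside the limbs have kinds in $I\setminus J$. Hence
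$$w(t^*)=w(G)\ge N-sMW,$$
which contradicts the choice of $N$. ∎

**Theorem 4.8.** *For a degree system $\mathcal S$, the following are equivalent.*

1. *$\mathcal S$ has realisations of arbitrarily large girth.*
2. *$\mathcal S$ has a persistent pair.*
3. *$\mathcal S$ has a good pair.*

*Proof.* By Lemmas 4.6 and 4.7, it remains to show that (3) implies (1). Let $(B,I)$ be good and let $g\ge3$.

*Step 1: deep packets.* Call an $I$-packet *deep* if, in each of its branches, all open half-edges are at distance at least $g$ from the root. We show by induction on $i$ that every $\kappa\in J_i$ occurs as a loose block in some deep packet $\mathcal P_\kappa$.

There is nothing to prove for $i=0$. For $\kappa\in J_{i+1}$, take a $J_i$-packet with a loose block of kind $\kappa$. By Lemma 4.2, attach to every open half-edge of its branches a $J_i$-continuation of depth $g$, with open labels in $\mathrm{Safe}(J_i)\subseteq\mathrm{Safe}(I)$.

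Each new block has some kind $\lambda\in J_i$. We *compensate* for it by adding a copy of $\mathcal P_\lambda$ from which one loose block of kind $\lambda$ has been removed. The total value is again $0$, so the result is a deep packet with a loose block of kind $\kappa$.

By (G1) we now have $\mathcal P_\kappa$ for all $\kappa\in I$. Their sum $\mathcal P$ is a deep packet with a loose block of every kind in $I$.

*Step 2: assembly.* Take the fragment of (G2), and let $X$ be its set of vertices. Attach to each of its open half-edges an $I$-continuation of depth $g$ with open labels in $\mathrm{Safe}(I)$, and compensate as above. Then add $N$ copies of $\mathcal P$, where $N\ge1$ is chosen below. We assemble these pieces as follows.

- Graft every branch onto a vertex of $X$ of the right type. One exists by (G2).
- Turn every loose base block into a new vertex.
- Add every loose period block of a copy of $\mathcal P$ to a new vertex of the right type from the same copy. One exists because $(B,I)$ is a pair. For the loose period blocks that came from compensating the fragment, use the first copy.

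The result is an acyclic fragment $H$ of value $t^*$. It has three properties.

- (i) The degrees outside $X$ are at most some $\Delta$ that does not depend on $N$.
- (ii) Every open half-edge is at distance at least $g$ from $X$ in $H$.
- (iii) If $e$ is an open label, then at least $N$ open half-edges have label $e$ or $\bar e$.

For (iii), note that $e$ occurs in a loose block or lies in $\mathrm{Safe}(I)$. In both cases $e$ or $\bar e$ occurs in a kind in $I$, and hence in a loose block of every copy of $\mathcal P$.

*Step 3: pairing.* Take $N>4\Delta(\Delta+1)^g$. Among all pairings of the open half-edges of $H$, choose one that maximises the girth and, subject to that, has the fewest shortest cycles. Let $G$ be the resulting realisation, and call the edges created by the pairing *free*.

Every cycle contains a free edge. So by (ii), under any pairing, every cycle through $X$ has length greater than $g$.

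Suppose that $G$ has girth $\ell<g$. Let $uv$ be a free edge on a cycle of length $\ell$, with label $e$ at $u$. At most $2\Delta(\Delta+1)^g$ edges have an end within distance $g$ of $\{u,v\}$ in $G-X$. By (iii), at least $N/2$ free edges have the labels $e,\bar e$. So there is a free edge $u'v'$, with label $e$ at $u'$, whose ends are both at distance greater than $g$ from $\{u,v\}$ in $G-X$. Replace $uv$ and $u'v'$ by $uv'$ and $u'v$.

Consider a cycle of length at most $\ell$ after the replacement. It avoids $X$.

- If it used exactly one of the two new edges, the rest of it would be a path of length less than $g$ from $\{u,v\}$ to $\{u',v'\}$ in $G-X$. This is impossible.
- If it used both, then for the same reason the rest would be a path from $u$ to $v$ and a path from $u'$ to $v'$. With $uv$ and $u'v'$ these form two cycles of $G$. So its length would be at least $2\ell$, which is also impossible.

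It is therefore a cycle of $G$ that avoids $uv$. The replacement has increased the girth or reduced the number of shortest cycles, a contradiction. Hence $G$ has girth at least $g$. ∎

### 4.3. The algorithm

By Theorem 4.8 we only have to search for a good pair. Each evaluation of $\mathrm{Next}(J)$ first computes $\mathrm{Safe}(J)$ by the elimination in Definition 4.1.

**Algorithm 1.**

```
Input:  a degree system S.
Output: ACCEPT iff S has realisations of arbitrarily large girth.

1: for every pair (B, I) do
2:     J := ∅
3:     while Next(J) ≠ J do J := Next(J)
4:     if J = I and (G2) holds then ACCEPT
5: REJECT
```

### 4.4. The complexity analysis of Algorithm 1

Packets and fragments have unbounded size, so we must show that the tests in lines 3 and 4 are effective. Numbers in $\mathcal S$ are written in binary.

**Lemma 4.9.** *Given $\mathcal S$, $B$, $I$, $J$ and $\kappa$, one can compute in polynomial time existential Presburger sentences that are equivalent to $\kappa\in\mathrm{Next}(J)$ and to (G2).*

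*Proof.* In Definition 4.1 we may discard every period block that does not contain the distinguished half-edge. So only stars with at most two blocks matter, and $\mathrm{Safe}(J)$ is computable in polynomial time.

Consider the grammar with terminals $K$ and non-terminals $Y_e$ for $e\in E$ and $Z_\alpha$ for $\alpha\in A$. For $z\in\mathbb N^E$, let $Y^z$ be a word with $z(e)$ copies of each $Y_e$. With $p$ ranging over $P_\alpha$, the productions are:
$$
\begin{aligned}
Z_\alpha&\to\varepsilon\ \mid\ (\alpha,p)\,Y^p\,Z_\alpha,\\
Y_e&\to\varepsilon&&\text{if } e\in\mathrm{Safe}(J),\\
Y_e&\to\alpha\;Y^{b_\alpha-\mathbf 1_{\bar e}}\,Z_\alpha&&\text{if } b_\alpha(\bar e)>0,\\
Y_e&\to\alpha\,(\alpha,p)\;Y^{b_\alpha+p-\mathbf 1_{\bar e}}\,Z_\alpha&&\text{if } p(\bar e)>0.
\end{aligned}
$$
Auxiliary non-terminals for repeated doubling make its size polynomial.

The symbol $Y_e$ stands for a half-edge that is either left open or joined to a new vertex. So the Parikh image of $Z_\alpha$ is the set of block counts of finite multisets of branches for $\alpha$ with open labels in $\mathrm{Safe}(J)$. Likewise, concatenations of the words $\alpha\,Y^{b_\alpha}Z_\alpha$ generate the block counts of the acyclic fragments with open labels in $\mathrm{Safe}(J)$. For (G2) we take $J=I$.

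Now apply Theorem 2.1(2), and add variables that count the loose blocks. An equation in $\Gamma$ is a set of linear equations and parity conditions. The remaining requirements say that certain counts are positive. ∎

**Theorem 4.10.** *Deciding whether a degree system has realisations of arbitrarily large girth is NP-complete.*

*Proof.* Guess a pair $(B,I)$ and sets $\emptyset=J'_0\subseteq\dots\subseteq J'_\ell=I$ with $\ell\le|K|$. Check (G2) and the inclusions $J'_{i+1}\subseteq\mathrm{Next}(J'_i)$. Since $\mathrm{Next}$ is monotone, such a chain exists exactly when (G1) holds. The checks are in NP by Lemma 4.9 and Theorem 2.1(3).

For hardness, let all bases be $0$ and let there be no periods. The question is then whether $t$ is a non-negative integer combination of the $c_\alpha$, which is integer programming. ∎

**Theorem 4.11.** *Satisfiability at large girth is decidable for FOP. It is not decidable in elementary time, even for first-order sentences.*

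*Proof.* Lemma 3.4 yields finitely many systems. So $\varphi$ is satisfiable at large girth if and only if one of them has realisations of arbitrarily large girth, and Theorem 4.10 applies.

Compton and Henson [CH90] showed that for every $i$ there is an $n$ such that first-order satisfiability over finite rooted trees of height at most $n$ is not decidable in $i$-fold exponential time. Being such a tree is a first-order property that forces acyclicity. So each of these problems reduces to ours by adding a fixed conjunct. ∎

### 4.5. Comparison with the approaches for two-variable logics

Pratt-Hartmann [PH07] and Benedikt, Lu and Tan [BLT25] decide finite satisfiability for guarded two-variable logics with counting by matching the numbers of half-edges of each label. This is the equation in $\Gamma_E$ that we use. Their sentences are preserved under finite covers, and every finite graph has finite covers of arbitrarily large girth. So for those logics, finite satisfiability and satisfiability at large girth coincide. Their algorithms run in exponential time, and are much more efficient than ours on those logics.

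Benedikt, Lu, Perry and Tan [BLPT26] add global Presburger quantifiers, and also decompose neighbourhoods into bases and periods. They allow two variables and ask for any finite model. We allow any number of variables and ask for models of every girth, so the two results are incomparable. Remark 3.2 shows that the matching equations can have arbitrarily large solutions while the girth stays bounded. Condition (G1) accounts for this gap.

If the degrees are bounded, there are no periods and no branches, and $\mathrm{Next}(J)$ does not depend on $J$. The iteration in line 3 is needed only for unbounded degrees.

## 5. Pseudofinite forests

Let $F$ be a structure. A *rule* is a function $f$ from the ordered adjacent pairs of $F$ to $\mathbb Z$ or $\mathbb Z_m$. It must have finite range and definable level sets, and satisfy $f(u,v)=-f(v,u)$. The *charge* of $v$ is $\sum_uf(v,u)$. In a finite structure the charges sum to $0$.

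**Definition 5.1.** The structure $F$ is *balanced* if it satisfies both principles below.

- **Discharging.** Let $f$ be a rule into $\mathbb Z$ for which the number of $u$ with $f(v,u)<0$ is bounded independently of $v$, so that all charges lie in $\mathbb Z\cup\{+\infty\}$. If only finitely many charges are negative, then the sum of the charges is finite.
- **Handshake.** Let $m\ge2$, and let $f$ be a rule into $\mathbb Z_m$ for which the number of $u$ with $f(v,u)\ne0$ is bounded independently of $v$. If only finitely many charges are non-zero, then the charges sum to $0$.

For example, the oriented tree with all in-degrees 1 and all out-degrees 2 violates discharging, by the rule that is 1 along each edge. The tree with one vertex of degree 3 and all others of degree 4 violates the handshake principle, by the constant rule 1 modulo 2.

These principles are what is needed to reproduce a definable labelling on a finite multigraph.

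**Lemma 5.2.** *Let $F$ be balanced. Suppose that its ordered adjacent pairs are definably labelled by a finite set $E'$ with an involution, so that opposite pairs have labels $e$ and $\bar e$. Suppose also that its elements are partitioned into finitely many non-empty definable classes $\gamma$, and that all elements of $\gamma$ have the same vector $b_\gamma$ of label counts truncated at $k'$.*

*Then for every $N\ge1$ there is a finite labelled multigraph with the same classes and the same truncated label counts. In it, each finite class has the same size as in $F$, and each infinite class has at least $N$ vertices.*

*Proof.* Introduce an unknown $x_\gamma$ for each class, with vector $b_\gamma\in\Gamma_{E'}$. Whenever $b_\gamma(e)=k'$, also introduce an unknown $y_{\gamma,e}$, with vector $\mathbf 1_e$.

For an element $v$, let $s_e(v)$ be the number of its $e$-labelled pairs in excess of $k'$, or $0$ if there is no excess. The *true value* of $x_\gamma$ is $|\gamma|$, and that of $y_{\gamma,e}$ is $\sum_{v\in\gamma}s_e(v)$. Both are taken in $\mathbb N\cup\{\infty\}$. Let $U$ be the set of unknowns whose true value is infinite. Let $\sigma$ be the sum of the vectors of the other unknowns, each multiplied by its true value.

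A homomorphism $w$ from $\Gamma_{E'}$ to $\mathbb Z$ or $\mathbb Z_m$ gives a rule, whose value on the label $e$ is $w(\mathbf 1_e)$. Reading $\infty\cdot0$ as $0$, the charge of $v\in\gamma$ is
$$w(b_\gamma)+\sum_e s_e(v)\,w(\mathbf 1_e).\tag{5.1}$$
Only finitely many elements contribute to the unknowns outside $U$. Moreover, the number of $e$-labelled pairs at an element of $\gamma$ is bounded, unless $y_{\gamma,e}$ exists and lies in $U$.

*Claim 1: the vectors of $U$ satisfy a relation in which all coefficients are positive integers.* Otherwise some unknown in $U$ is unused, since non-negative relations can be added. Lemma 2.2(1) gives a $w$ that is non-negative on all vectors of $U$ and positive on one. The resulting rule has boundedly many negative pairs at each element. By (5.1), only finitely many charges are negative, and the charges sum to $+\infty$. This violates discharging.

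*Claim 2: $\sigma$ lies in the subgroup generated by the vectors of $U$.* Otherwise Lemma 2.2(2) gives a $w$ into $\mathbb Z_m$ that vanishes on these vectors but not on $\sigma$. The resulting rule has boundedly many non-zero pairs at each element. By (5.1), only finitely many charges are non-zero, and they sum to $w(\sigma)\ne0$. This violates the handshake principle.

By Claim 2, $-\sigma$ is an integer combination of the vectors of $U$. Add a large multiple of the relation in Claim 1, so that all coefficients are at least $N$. Give these values to the unknowns in $U$, and give the others their true values.

Now take $x_\gamma$ vertices of each class $\gamma$, each with half-edges given by $b_\gamma$. Give one vertex of the class $y_{\gamma,e}$ further half-edges labelled $e$, for each unknown $y_{\gamma,e}$. The half-edges sum to $0$ in $\Gamma_{E'}$, so they can be paired. ∎

The multigraph in Lemma 5.2 may have short cycles. Theorem 4.8 lets us ignore them, because persistence requires acyclicity only near a finite set.

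**Theorem 5.3.** *A forest is pseudofinite if and only if it is balanced.*

*Proof.* **(only if)** For each number $c$ and each finite list of formulas intended to define a rule, consider the following statements, with the parameters universally quantified.

- (D) Suppose that the formulas define a rule with values in $[-c,c]$, that each element has at most $c$ negative pairs, and that at most $c$ elements have negative charge. Then no charge exceeds $c^3$, and at most $c^3$ charges are positive.
- (H) Suppose that the formulas define a rule into $\mathbb Z_m$, that each element has at most $c$ non-zero pairs, and that at most $c$ elements have non-zero charge. Then the charges sum to $0$.

Both involve only bounded counting, so they are first-order sentences. They hold in all finite structures, because there the charges sum to $0$, and in (D) the negative charges sum to at least $-c^3$. So they hold in every pseudofinite structure. A violation of Definition 5.1 falsifies one of them for large $c$.

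**(if)** Let $F$ be a balanced forest, and let $\varphi$ be a first-order sentence true in $F$. By Lemma 3.4(2), $F$ carries one of the threshold systems $\mathcal S$ of $\varphi$, say with threshold $k$. We show that $\mathcal S$ has a persistent pair. Theorem 4.8 and Lemma 3.4(1) then give a finite model of $\varphi$.

An element of type $\alpha$ *uses* the kind $\alpha$. It also uses $(\alpha,\mathbf 1_e)$ if it has more than $k$ pairs labelled $e$. Call a kind *confined* if the elements that use it lie within bounded distance of a finite set. Let $I$ be the set of the other kinds, and let $B$ be the set of types in $F$. Then $(B,I)$ is a pair.

Choose a finite set $X_0$ and a number $r_0$ such that all elements using confined kinds lie within distance $r_0$ of $X_0$. By increasing $r_0$, we may assume that $X_0$ has at most one element in each component of $F$. Put $s=|X_0|$.

Let $r\ge r_0$ and $N\ge1$ be given, and put
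$$\delta(v)=\min(\mathrm{dist}(v,X_0),\,r+1).$$
Refine the label $e$ of a pair $(v,u)$ to $(e,\delta(v),\delta(u))$. Classify the elements by their type, their value of $\delta$, and their refined label counts truncated at $k+1$. All this is definable with the parameters $X_0$. Let $G$ be the multigraph given by Lemma 5.2, and let $X$ be its set of vertices with $\delta=0$. The classes with $\delta=0$ are finite, so $|X|=s$.

The class of a vertex determines its original label counts truncated at $k+1$. So the half-edges at a vertex of type $\alpha$ split into a base block and period blocks. The kinds of these blocks are exactly those used by the elements of the same class in $F$. For each $i$, the classes with $c_\alpha(i)=1$ contain one element in total in $F$, and hence one vertex in $G$. Thus $G$ is a realisation of $\mathcal S$, and (P1) holds.

In $F$, all neighbours of an element with $\delta=0$ have $\delta=1$. An element with $\delta=j$, where $1\le j\le r$, has exactly one neighbour with $\delta=j-1$, and its other neighbours have $\delta=j+1$. Since $k+1\ge2$, the classes record these facts, so they also hold for the half-edges of $G$. It follows that, in $G$, $\delta$ is the distance from $X$ truncated at $r+1$, and that (P2) holds. Condition (P3) then follows from the choice of $X_0$.

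Finally, a kind in $I$ is used by infinitely many elements with $\delta=r+1$, since otherwise it would be confined. Some infinite class consists of such elements, and that class has at least $N$ vertices in $G$. This gives (P4). ∎

**Corollary 5.4.** *A first-order sentence holds in all finite structures of sufficiently large girth if and only if it follows from the acyclicity axioms and the sentences (D) and (H). This theory is the common theory of the pseudofinite forests, and it is decidable. For each of its sentences, a sufficient girth can be computed.*

*Proof.* A derivation uses finitely many acyclicity axioms, and (D) and (H) hold in all finite structures. So a derivation yields a sufficient girth, and one can be found by enumerating derivations.

By the proof of Theorem 5.3, the models of the axioms are exactly the pseudofinite forests. If a sentence fails in such a forest, then for every $g$ its negation has a finite model with no cycle shorter than $g$, since the latter condition is first-order. Decidability follows from Theorem 4.11. ∎

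## 6. Concluding remarks

We have shown that satisfiability at large girth is decidable for first-order logic with local and global Presburger quantifiers, and NP-complete for explicitly given degree systems. We have also shown that discharging and handshake arguments, together with acyclicity, prove every first-order statement that holds in all finite graphs of sufficiently large girth.

Two questions remain. Theorem 5.3 quantifies over all definable rules, and we do not know whether pseudofiniteness is decidable for a tree given as the unfolding of a finite directed graph. Our proof also uses the fact that the subtrees at a vertex can be chosen independently. We do not know whether the results extend to pseudofinite structures of bounded treewidth.
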